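\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm,top=22mm,bottom=22mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bfseries A short proof of Scott sobriety for locally compact meet-continuous dcpos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a recent theorem of Z.~He: a
meet-continuous dcpo with a locally compact Scott space is Scott sober.
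The original proof passes through the Scott topologies of finite powers,
a selection theorem obtained from a finitely branching tree, and a
separate construction of points with a countable neighbourhood base.
We use three elementary lemmas and one recursion instead. The argument
is purely topological and shows that every locally compact web
$d$-space is sober.
\end{abstract}

\section{Introduction}

Sobriety allows a space to be recovered from its lattice of open sets,
and a standing problem of domain theory is to decide which Scott spaces
have this property. Those of continuous and quasicontinuous dcpos do
(\cite{domains}), while Johnstone's example shows that some hypothesis
is needed (\cite{johnstone}). The Scott spaces of quasicontinuous dcpos
are also locally compact, and Xu and Zhao posed the following question
(\cite[Question~3.14]{xuzhao}).

\smallskip
{\bf Does local compactness of its Scott space make a dcpo Scott sober?}
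\smallskip

The answer is positive for countable dcpos, by work of He, Dong and Wang
(\cite{hedongwang}). He and Zhang settled the second countable case and
the coherent meet-continuous case (\cite{hz}). Z.~He then removed
coherence, proving that every meet-continuous dcpo with a locally compact
Scott space is Scott sober (\cite[Theorem~5.15]{he}). This is the theorem
that we reprove. Meet-continuity cannot be omitted from it
(\cite{hecounter}), and an example of Chen, reported in
\cite{he,hecounter}, shows that local compactness cannot be weakened to
core-compactness.

The only earlier proof known to us is the one in \cite{he}, and we keep
its basic device. One works with the operator $h(A)=\Int(\up A)$ and
shrinks compact sets through relatively closed subsets, until compactness
yields an increasing sequence of points. We also keep the last step of
\cite{hz}, in which the points whose principal upper set is a $G_\delta$
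form a dense directed set. The work between these is reduced in three ways.

First, the local lemmas are obtained directly from the openness of the
sets $\up(U\cap\dn x)$. Lemma~\ref{lem:lower} is Lemma~5.4 of \cite{he}
in a topological setting. It is proved here by taking one cluster point,
without finite powers or the product theorem for core-compact spaces.
Lemma~\ref{lem:point} does the work of Lemmas~5.5--5.7 of \cite{he}.
It produces a single point near which a compact set can always be
shrunk. As a result, our version of Lemma~5.8 of \cite{he}
(Lemma~\ref{lem:refine}) is a short induction with no open covers or
families of lists.

Second, we do not prescribe the compact sets in advance. In an
irreducible space each new compact set can be chosen after the earlier
ones have been shrunk, so nothing branches. The tree, K\"onig's lemma and
the general selection theorem (\cite[Theorem~5.10]{he}) are not needed.

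Third, we observe that the supremum of the resulting sequence already has
a $G_\delta$ principal upper set. Both earlier proofs obtain such points
in a second stage, by constructing an auxiliary irreducible closed set
and applying the first stage to it
(\cite[Theorem~3.2, Claim~3]{hz}, \cite[Lemma~5.14]{he}). That stage
disappears.

Two older ideas should also be acknowledged. Lemma~\ref{lem:lower} is
analogous to Lawson's joint continuity theorem for compact
semitopological semilattices (\cite{lawson}), and the choice of a minimal
closed set in Lemma~\ref{lem:point} is in the manner of the topological
Rudin lemma (\cite{hk}). Neither result is used, and the proof below is
self-contained. The results of \cite{he} on countable
Fr\'echet--Urysohn dcpos are independent of this theorem and are not
discussed here.

\section{Preliminaries}

For a subset $A$ of a poset, $\up A$ and $\dn A$ denote the upper and
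lower sets generated by $A$. Directed sets and irreducible sets are
nonempty. A \emph{dcpo} is a poset $P$ in which each directed set $D$ has
a supremum $\bigvee D$. An upper set $U\subseteq P$ is \emph{Scott open}
if it meets every directed set whose supremum it contains, and $\Sigma P$
is the resulting space. The dcpo $P$ is \emph{meet-continuous} if
$x\in\cl_{\Sigma P}(\dn x\cap\dn D)$ whenever $D$ is directed and
$x\le\bigvee D$.

All spaces are $T_0$ and carry their specialization order. Thus open sets
are upper sets and $\dn x=\cl\{x\}$. On $\Sigma P$ this is the given
order of $P$. A space is \emph{sober} if each irreducible closed set has
the form $\dn x$. It is a \emph{$d$-space} if it is a dcpo and its open
sets are Scott open. It is \emph{locally compact} if, whenever $x$ lies in
an open set $U$, there is a compact $K\subseteq U$ with $x\in\Int K$.
Compact sets are not assumed to be upper sets. A \emph{$G_\delta$} is an
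intersection of countably many open sets.

The next notion is due to Ern\'e (\cite{erne}). We take one of its
equivalent forms as the definition.

\begin{definition}
A space $X$ is a \emph{web space} if $\up(U\cap\dn x)$ is open for every
open set $U$ and every $x\in X$.
\end{definition}

The following fact is standard (\cite{domains}). We include its proof.

\begin{lemma}\label{lem:scott}
If $P$ is a meet-continuous dcpo, then $\Sigma P$ is a web $d$-space.
\end{lemma}

\begin{proof}
By definition $\Sigma P$ is a $d$-space. Let $U$ be Scott open and let $D$
be directed with $\bigvee D\in\up(U\cap\dn x)$. Take $u\in U\cap\dn x$
with $u\le\bigvee D$. Since $u\in\cl(\dn u\cap\dn D)$, the set $U$ meets
$\dn u\cap\dn D$. Hence $D$ meets $\up(U\cap\dn x)$.
\end{proof}

For a subset $A$ of a space, write $h(A)=\Int(\up A)$, as in \cite{he}.
This is an open upper set with $\Int A\subseteq h(A)\subseteq\up A$.
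If $\mathcal C$ is a nonempty chain of relatively closed subsets of a
compact set $K$, then
\begin{equation}\label{eq:chain}
  \bigcap_{C\in\mathcal C}\up C=\up\bigcap_{C\in\mathcal C}C .
\end{equation}
Indeed, if $x$ belongs to the left side, the sets $C\cap\dn x$ form a chain
of nonempty closed subsets of $K$, so they have a common point. The other
inclusion is clear.

\section{Every locally compact web $d$-space is sober}

Throughout Lemmas~\ref{lem:lower}--\ref{lem:refine}, $X$ is a locally
compact web space. The phrase ``any $r$ points'' allows repetitions.

\begin{lemma}\label{lem:lower}
Let $U$ be open, $y\in U$ and $r\ge1$. Then $y$ has an open neighbourhood
$V$ such that any $r$ points of $V$ have a common lower bound in $U$.
\end{lemma}

\begin{proof}
It suffices to treat $r=2$, since applying that case $j$ times in
succession gives the case $r=2^j$. Call two points \emph{compatible} if
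they have a common lower bound in $U$. Choose a compact $K\subseteq U$
whose interior $U'$ contains $y$. If there is an $x\in U'\cap\dn y$ such
that any two points of $U'\cap\dn x$ are compatible, then
$V=\up(U'\cap\dn x)$ is as required.

Suppose there is no such $x$. Starting from $x_0=y$, choose incompatible
points $s_n,x_{n+1}\in U'\cap\dn x_n$ for each $n\ge0$. For $m>n$ we have
$s_m\le x_{n+1}$, so $s_n$ and $s_m$ are incompatible. Let $s\in K$ be a
cluster point of the sequence $(s_n)$. Its open neighbourhood
$\up(U\cap\dn s)$ contains some $s_n$, so some $t\in U$ lies below both
$s$ and $s_n$. Then $\up(U\cap\dn t)$ is again an open neighbourhood of
$s$, and it contains some $s_m$ with $m>n$. As $t\le s_n$, the points
$s_n$ and $s_m$ are compatible, a contradiction.
\end{proof}

\begin{lemma}\label{lem:point}
Let $K$ be compact and $z\in h(K)$. Then there is a point $y\in K$ such
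that every open neighbourhood of $y$ contains a closed subset $D$ of $K$
with $z\in h(D)$.
\end{lemma}

\begin{proof}
Put $W=h(K)\cap\dn z$, so that $z\in W\subseteq\up K$. By
\eqref{eq:chain} and Zorn's lemma, there is a minimal closed subset $C$
of $K$ with $W\subseteq\up C$. It is nonempty. Take any $y\in C$, and let
$V$ be an open neighbourhood of $y$. By minimality, some $v\in W$ lies
outside $\up(C\setminus V)$. Hence the closed subset $D=C\cap\dn v$ of $K$
is contained in $V$.

Each point of $h(K)\cap\dn v$ belongs to $W$. It therefore lies above a
point of $C$, which is below $v$ and so belongs to $D$. Thus $\up D$
contains the open set $\up(h(K)\cap\dn v)$. This open set contains $v$ and
hence $z$, so $z\in h(D)$.
\end{proof}

For $r\ge1$, call a list $(C_1,\ldots,C_n)$ of nonempty compact sets an
\emph{$r$-tower} if, for each $i<n$, any $r$ points of $C_{i+1}$ have a
common lower bound in $h(C_i)$. For $r=1$ the condition says that
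$C_{i+1}\subseteq h(C_i)$. Every $r$-tower is a $1$-tower.

\begin{lemma}\label{lem:refine}
Let $(C_1,\ldots,C_n)$ be a $1$-tower, $z\in h(C_n)$ and $r\ge1$. Then
there is an $r$-tower $(D_1,\ldots,D_n)$ such that each $D_i$ is a closed
subset of $C_i$ and $z\in h(D_n)$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, take $D_1=C_1$. For $n>1$, let
$y\in C_n$ be the point given by Lemma~\ref{lem:point} for $C_n$ and $z$.
Since $y\in h(C_{n-1})$, the induction hypothesis gives an $r$-tower
$(D_1,\ldots,D_{n-1})$ with $D_i$ closed in $C_i$ and $y\in h(D_{n-1})$.
By Lemma~\ref{lem:lower}, $y$ has an open neighbourhood $V$ any $r$ points
of which have a common lower bound in $h(D_{n-1})$. By the choice of $y$,
the set $V$ contains a closed subset $D_n$ of $C_n$ with $z\in h(D_n)$.
This set is compact and nonempty, and it completes the tower.
\end{proof}

\begin{proposition}\label{prop:point}
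Let $X$ be an irreducible locally compact web space which is a dcpo in
its specialization order. For every sequence $(O_n)_{n\ge1}$ of nonempty
open sets, there is a point $p\in\bigcap_nO_n$ such that $\up p$ is a
$G_\delta$.
\end{proposition}

\begin{proof}
For each $k\ge1$ we construct a $k$-tower $(C_1^k,\ldots,C_k^k)$ such that
\[
  C_k^k\subseteq O_k,\qquad h(C_k^k)\ne\varnothing,\qquad
  C_i^{k+1}\text{ is a closed subset of }C_i^k\quad(i\le k).
\]
Let $C_1^1$ be a compact subset of $O_1$ with nonempty interior. Given the
$k$th tower, the open set $h(C_k^k)\cap O_{k+1}$ is nonempty by
irreducibility, so it contains a compact set $K$ with an interior point
$z$. Lemma~\ref{lem:refine}, applied to the $1$-tower
$(C_1^k,\ldots,C_k^k,K)$, the point $z$ and $r=k+1$, gives the next tower.

Put $E_i=\bigcap_{k\ge i}C_i^k$. The sets
\[
  C_i^k\quad(k\ge i)\qquad\text{and}\qquad
  C_i^i\cap\dn e\quad(e\in E_{i+1})
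\]
are closed in the compact set $C_i^i$. Given finitely many of them, choose
$k>i$ exceeding both the superscripts and the number of points $e$
involved. These points lie in $C_{i+1}^k$, so they have a common lower
bound in $h(C_i^k)$, and hence one in $C_i^k$. (If no point $e$ is
involved, take any point of $C_i^k$.) Thus the family has the finite
intersection property, and there is a point $p_i\in E_i$ below every point
of $E_{i+1}$. In particular $p_i\le p_{i+1}$ for all $i$. Let
$p=\bigvee_ip_i$. Since $p_i\in C_i^i\subseteq O_i$, we have
$p\in\bigcap_iO_i$.

It remains to check that
\[
  \up p=\bigcap_{1\le i<k}h(C_i^k).
\]
For $i<k$ we have $p_{i+1}\in C_{i+1}^k\subseteq h(C_i^k)$, so
$\up p\subseteq h(C_i^k)$. Conversely, let $x$ belong to the right side
and fix $i$. Then $x\in\up C_{i+1}^k$ for all $k>i+1$, and
\eqref{eq:chain} gives $x\in\up E_{i+1}\subseteq\up p_i$. As $i$ is
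arbitrary, $p\le x$.
\end{proof}

\begin{theorem}
Every locally compact web $d$-space is sober. In particular, if $P$ is a
meet-continuous dcpo and $\Sigma P$ is locally compact, then $\Sigma P$ is
sober.
\end{theorem}

\begin{proof}
Let $F$ be an irreducible closed subset of a locally compact web $d$-space
$X$. Being closed, the subspace $F$ is locally compact and contains the
suprema of its directed subsets. It is also a web space. Indeed, for
$x\in F$ and $U$ open in $X$ we have $\dn x\subseteq F$, so the upper set
generated in $F$ by $(U\cap F)\cap\dn x$ is $F\cap\up(U\cap\dn x)$. Hence
Proposition~\ref{prop:point} applies to $F$. Working in $F$, put
\[
  G=\{p\in F:\up p\text{ is a }G_\delta\}.
\]
The proposition, applied to constant sequences, shows that $G$ is dense in
$F$, and so nonempty. Let $a,b\in G$, and write $\up a=\bigcap_nU_n$ and
$\up b=\bigcap_nV_n$ with $U_n,V_n$ open. Applied to the sequence
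$U_1,V_1,U_2,V_2,\ldots$, the proposition gives a point of $G$ above both
$a$ and $b$. Thus $G$ is directed. Its supremum $g$ lies in $F$, and the
closed set $\dn g$ contains the dense set $G$. Therefore $F=\dn g$, and
$X$ is sober.

The second assertion follows from the first and Lemma~\ref{lem:scott}.
\end{proof}

\end{document}
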